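# Real polynomials as configurations of intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex polynomials with distinct roots form a $K(\pi,1)$. Vassiliev asked whether the same is true of the real polynomials which have neither a real triple root nor a non-real double root. We answer this in the affirmative by regarding the real roots as the ends of half-open intervals. We deduce a real form of the Lyashko–Looijenga theorem for simple singularities, and we compute the homology of the resulting groups.

## 1 Introduction

E. Fadell and L. Neuwirth [5] proved that the space $C_n(\mathbb C)$ of $n$-point subsets of the plane is an Eilenberg–MacLane space. Its fundamental group is the braid group $B_n$. Equivalently, the monic complex polynomials of degree $n$ with distinct roots form a $K(B_n,1)$. Lyashko and Looijenga [12] derived from this that the complement of the bifurcation set of a complex simple singularity is also a $K(\pi,1)$.

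Over the reals the discriminant disconnects the space of polynomials, and the roots ramify only around a part of it of codimension two. V. A. Vassiliev calls this part the *essential ramification set*. It consists of the polynomials with a real root of multiplicity at least three or a non-real multiple root. Let $E_d$ be its complement in the space $\mathbb R^d$ of monic real polynomials of degree $d$. Problem 3 of Vassiliev's list [17] asks whether $E_d$ is a $K(\pi,1)$. We know of no earlier solution, and our purpose is to give one.

Two neighbouring spaces are well understood. If only real triple roots are forbidden, one obtains an approximation to $\Omega S^2$, which is not aspherical for large $d$ (Arnold [2], Vassiliev [16]). If the roots are ordered and confined to the line, with no three equal, the space is aspherical by a theorem of M. Khovanov [10]. In $E_d$, however, roots may leave the line, braid with each other, and return elsewhere.

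We put $n=\lfloor d/2\rfloor$. Our main result is the following.

**Theorem 1.1.** *For every $d$, the space $E_d$ is a $K(\pi,1)$. Its fundamental group is a semidirect product $N\rtimes B_n$, where $N$ is the fundamental group of a non-positively curved cube complex of dimension $n$.*

It has the following consequence. Let $F_\lambda=f+\sum_{i=1}^{\mu}\lambda_ie_i$ be the monomial miniversal deformation of a real simple singularity $f$ in normal form. Let $L(\lambda)$ be the monic polynomial of degree $\mu$ whose roots are the complex critical values of $F_\lambda$, counted with multiplicity.

**Theorem 1.2.** *For every real simple singularity, the space $\{\lambda\in\mathbb R^\mu\mid L(\lambda)\in E_\mu\}$ is aspherical.*

By Theorem 1.1, the next result computes the homology of the group $\pi_1E_d$.

**Theorem 1.3.** *With integer coefficients,*
$$H_i(E_d)\cong\bigoplus_{0\le m\le d/3}H_{i-m}\big(B_{\lfloor (d-3m)/2\rfloor}\big).$$
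*In particular, $H_i(\pi_1E_d)\cong H_i(\Omega S^2\times\Omega^2S^3)$ for $i\le d/4$.*

Our description of the real roots by intervals follows S. Okuyama's model [14] for $\Omega^n\Sigma^nX$. He replaces particles by intervals with open and closed ends, subject to two moves. An open end may be pasted to a closed end, and a half-open interval may shrink and die.

The real roots of a polynomial bound such a configuration, and the two kinds of double root are exactly these two moves. A half-open interval has just one closed end. In either move one closed end disappears, and a root enters the upper half-plane at the same place. Hence the closed ends, together with the roots in the upper half-plane, always form a configuration of $n$ points. This gives a map $\rho\colon E_d\to C_n(\mathbb C)$. After pulling back the universal covering along $\rho$, the simultaneous moves fit together into a cube complex, to which Gromov's link condition applies.

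The last step follows a familiar pattern. See Davis–Januszkiewicz–Scott [4] for cube complexes dual to real hypersurfaces, Farley [7] for those defined by rewriting rules, and Genevois–Lonjou–Urech [8] for those with braid groups as stabilizers. As a statement about the space $E_d$, the formula in Theorem 1.3 should also be accessible by the methods of [16], and we claim no priority for it.

In §2 we fix notation for manifolds with walls. The intervals of a polynomial are introduced in §3. In §4 we define $\rho$, state Proposition 4.2, and derive Theorems 1.1 and 1.2 from it. The proposition is proved in §5 and Theorem 1.3 in §6. Throughout, $\mathbb H$ is the open upper half-plane, $d\ge2$, and $B_0=B_1=1$. (The case $d=1$ is trivial.)

## 2 Manifolds with walls and cube complexes

**Definition 2.1.** A *manifold with walls* is a smooth manifold $X$ together with a closed subset of the following local form. Each point is the centre of a box-shaped chart $(t_1,\dots,t_j,u)$ in which the subset is given by $t_1\cdots t_j=0$. We call $j$ the *depth* of the point. A *stratum* is a connected component of the set of points of a given depth, and a *chamber* is a stratum of depth $0$.

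Along a simply connected stratum $S$ of depth $j$, the $j$ walls and their sides can be labelled continuously. Prescribing the signs $\varepsilon\in\{-,0,+\}^j$ of $t_1,\dots,t_j$ near $S$ then singles out a stratum $S^\varepsilon$.

We call $X$ *cubical* if every stratum $S$ is contractible and its $3^j$ neighbours $S^\varepsilon$ are distinct. In this case $K(X)$ denotes the cube complex with one $j$-cube for each stratum $S$ of depth $j$. The faces of this cube are the cubes of the $S^\varepsilon$. Thus the cubes are embedded, and the vertices are the chambers.

**Lemma 2.2.** *If $X$ is cubical, it is weakly homotopy equivalent to $K(X)$.*

*Proof.* Let $\mathcal P$ be the face poset of $K(X)$, topologized so that the downward closed sets are open. Sending a point to its stratum gives a map $X\to\mathcal P$. The inverse image of the smallest open set containing $S$ is the open set $V(S)=\bigcup_\varepsilon S^\varepsilon$.

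By McCord [13, Theorems 2 and 6], there is a weak equivalence $K(X)\to\mathcal P$, and $X\to\mathcal P$ is a weak equivalence provided every $V(S)$ is contractible.

For $I\subset\{1,\dots,j\}$, let $V(S,I)$ be the union of those $S^\varepsilon$ with $\varepsilon_i=0$ for all $i\in I$. It is a submanifold of $X$. We show by induction on $j-|I|$ that it is contractible. If $|I|=j$, it is $S$.

Otherwise choose $i\notin I$. Then $V(S,I\cup\{i\})$ is a closed hypersurface in $V(S,I)$. Its complement is the disjoint union of the open sets given by $\varepsilon_i=+$ and $\varepsilon_i=-$, which lie on its two sides. These two sets have the form $V(S',I)$ with $S'$ of depth $j-1$. All three pieces are contractible by induction. Using a tubular neighbourhood, we see that $V(S,I)$ is equivalent to a double mapping cylinder of contractible spaces. ∎

A simplicial complex is *flag* if every finite set of pairwise adjacent vertices spans a simplex. We use the following criterion of Gromov, combined with the Cartan–Hadamard theorem [3, II.5.20 and II.4.1].

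**Lemma 2.3.** *A finite-dimensional cube complex whose vertex links are flag simplicial complexes is non-positively curved, and each of its components is aspherical.*

**Definition 2.4.** A proper map $h\colon X\to Y$ of manifolds with walls is a *folding* if, in suitable charts as above about each $x$ and $h(x)$, it has the form
$$h(s_1,\dots,s_j,u)=(\theta_1(s_1),\dots,\theta_j(s_j),u),\qquad \theta_i(s)\in\{s^3,\ s^2,\ -s^2\}.$$

**Lemma 2.5.** *Let $h\colon X\to Y$ be a folding, with $Y$ cubical. Then $X$ is cubical, and every vertex link of $K(X)$ is isomorphic to a vertex link of $K(Y)$.*

*Proof.* Over a stratum of $Y$, the map $h$ is a proper local homeomorphism, hence a covering. So each stratum of $X$ maps homeomorphically onto a stratum of $Y$, and is contractible.

Suppose that two different sign patterns at a stratum of $X$ determine the same stratum $T$. Their images in $Y$ are the same pattern, since $Y$ is cubical. So they differ by reversing signs in directions where $\theta_i=\pm s^2$. This reversal produces two points of $T$ with the same image, a contradiction. Thus $X$ is cubical.

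Let $C'$ be a chamber over $C$, and let $S$ be a stratum adjacent to $C$. Take $y\in S$ and a chart $U$ about $y$ so small that $h^{-1}U$ lies in a disjoint union of charts about the points of $h^{-1}(y)$. The set $U\cap C$ is a single orthant. Its lift to $C'$ is therefore connected, and lies in exactly one of these charts.

Every stratum over $S$ meets $h^{-1}(y)$. Hence exactly one of them is adjacent to $C'$. The resulting bijection between the cubes at $C'$ and the cubes at $C$ respects faces, because $h$ is a homeomorphism on each closed orthant. ∎

## 3 The intervals of a real polynomial

Let $p\in E_d$ have $k$ roots in $\mathbb H$. List its real roots, with multiplicity, as $x_1\le\dots\le x_{d-2k}$, and put $j=n-k$.

**Definition 3.1.** The *intervals* of $p$ are
$$J_i=(x_{2i-1},x_{2i}],\qquad 1\le i\le j.$$
If $d$ is odd, they are followed by the ray $(x_{2j+1},\infty)$. We call $x_{2i}$ the *closed end* of $J_i$, even when $J_i$ has length zero. We give $J_i$ the letter

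- $\mathsf b$ (birth and death) if $x_{2i-1}=x_{2i}$,
- $\mathsf c$ (cutting and pasting) if $x_{2i}=x_{2i+1}$,
- $\mathsf o$ otherwise.

The first two cases exclude each other, since $p$ has no triple root. Reading from left to right gives the *word* of $p$.

**Definition 3.2.** A word of length at most $n$ is *admissible* if

1. no $\mathsf c$ is immediately followed by $\mathsf b$, and
2. when $d$ is even, its last letter is not $\mathsf c$.

Condition (1) excludes the triple root $x_{2i}=x_{2i+1}=x_{2i+2}$. Condition (2) says that there is nothing to which the last interval could be pasted. So the admissible words are exactly those which occur.

Let $\Sigma_w\subset E_d$ be the set of polynomials with word $w$. If $w$ has length $j$, recording the real and non-real roots separately gives
$$\Sigma_w\cong(\text{an open cell})\times C_{n-j}(\mathbb H).\tag{3.1}$$

**Lemma 3.3.** *The polynomials with a double root make $E_d$ a manifold with walls, whose strata are the $\Sigma_w$. The walls through $\Sigma_w$ correspond to the letters of $w$ other than $\mathsf o$. On the negative side of such a wall the letter becomes $\mathsf o$, and on the positive side it is deleted. The other letters do not change.*

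*Proof.* Multiplication of pairwise coprime monic polynomials is a local diffeomorphism. So near $p$ we have coordinates consisting of the simple real roots, the roots in $\mathbb H$, and a pair $(a,t)$ for each double root, whose factor is written as $(z-a)^2+t$. The walls are the hypersurfaces $t=0$.

For $t<0$ the double root splits into two simple real roots. For $t>0$ it leaves the line. In case $\mathsf b$ this kills $J_i$. In case $\mathsf c$ it pastes $J_i$ to its right-hand neighbour, whose closed end, if there is one, is retained.

In both cases two adjacent entries are removed from the list of real roots. Every other real root keeps the parity of its position, and every other double root keeps its letter. ∎

## 4 The map $\rho\colon E_d\to C_n(\mathbb C)$ and the proof of Theorem 1.1

For $p\in E_d$ we set
$$\rho(p)=\{\text{roots of }p\text{ in }\mathbb H\}\cup\{\text{closed ends of the intervals of }p\}.$$

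**Lemma 4.1.** *This defines a continuous map $\rho\colon E_d\to C_n(\mathbb C)$.*

*Proof.* The roots in $\mathbb H$ are simple. The closed ends are distinct, since $x_{2i}=x_{2i+2}$ would give a triple root. So $\rho(p)$ has $k+j=n$ points.

We check continuity in the coordinates of Lemma 3.3. A simple real root keeps the parity of its position, so it contributes to $\rho$ either throughout the chart or nowhere in it. A factor $(z-a)^2+t$ always contributes exactly one point. For $t\ge0$ this is $a+i\sqrt t$. For $t\le0$ it is $a+\sqrt{-t}$ if the letter is $\mathsf b$, and $a-\sqrt{-t}$ if the letter is $\mathsf c$. Both prescriptions are continuous at $t=0$. ∎

Let $\widehat E_d\to E_d$ be the pull-back along $\rho$ of the universal covering of $C_n(\mathbb C)$. It is a regular covering with group $B_n$, and it inherits walls from $E_d$.

**Proposition 4.2.** *The manifold $\widehat E_d$ is cubical, and all vertex links of $K(\widehat E_d)$ are flag simplicial complexes.*

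We postpone the proof to §5.

*Proof of Theorem 1.1.* The space $E_d$ is connected, since its complement has codimension two. By (3.1), the restriction of $\rho$ to the stratum of the empty word is a homotopy equivalence onto $C_n(\mathbb C)$. Hence $\widehat E_d$ is connected and
$$\pi_1E_d\cong\pi_1\widehat E_d\rtimes B_n .$$

By Proposition 4.2 and Lemma 2.2, $\widehat E_d$ is weakly equivalent to $K(\widehat E_d)$. This complex has dimension $n$, which is attained by the word $\mathsf b\cdots\mathsf b$. By Lemma 2.3 it is non-positively curved and aspherical. Since $\widehat E_d$ covers $E_d$, the space $E_d$ is aspherical too. ∎

*Proof of Theorem 1.2.* Put $X=\{\lambda\in\mathbb R^\mu\mid L(\lambda)\in E_\mu\}$. The case $\mu=1$ is trivial. We use two facts underlying the Lyashko–Looijenga theorem [12]. First, $L$ is proper. Second, near any $\lambda$ the base of the deformation is the product of the miniversal bases of the critical points of $F_\lambda$. For real $\lambda$ this splitting can be chosen compatibly with conjugation.

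Let $\lambda\in X$. Simple critical values serve as local coordinates. A double critical value is real, and it arises in one of three ways. In each case we obtain real coordinates $(a,s)$ and a factor of $L$:

| Source of the double value | Factor of $L$ |
|---|---|
| a real $A_2$ point, with deformation $x^3+sx+a$ | $(z-a)^2+\frac4{27}s^3$ |
| two real Morse points, with values $a\pm s$ | $(z-a)^2-s^2$ |
| two conjugate Morse points, with values $a\pm is$ | $(z-a)^2+s^2$ |

After rescaling $s$ in the first case, this shows that $X$ is a manifold with walls and that $L\colon X\to E_\mu$ is a folding. So is its pull-back $\widehat X\to\widehat E_\mu$. By Proposition 4.2 and Lemmas 2.5, 2.2 and 2.3, the components of $\widehat X$ are aspherical. Since $\widehat X$ covers $X$, the theorem follows. ∎

## 5 Proof of Proposition 4.2

We first describe the strata of $\widehat E_d$ by means of arcs. Fix $Z\in C_n(\mathbb C)$, and identify $B_n$ with the group of isotopy classes of compactly supported homeomorphisms of $(\mathbb C,Z)$. A point of $\widehat E_d$ is then a pair $(p,[\phi])$. Here $\phi$ is a compactly supported homeomorphism of $\mathbb C$ with $\phi(Z)=\rho(p)$, taken up to isotopy relative to $Z$.

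**Definition 5.1.** A *tether* is an isotopy class of embedded rays which start at a point of $Z$, avoid the rest of $Z$, and eventually run vertically downwards. The isotopies are through rays of the same kind. A *system* is a finite, possibly empty, set of tethers having mutually disjoint representatives. (The term is borrowed from [9].)

We need two standard facts about arcs on surfaces [6, §§1.2, 1.3, 3.6].

**(T1)** A set of tethers is a system as soon as any two of its members form one. The disjoint representatives of a system are unique up to simultaneous isotopy. In particular, the left-to-right order of their vertical parts orders the system, compatibly with passing to subsets.

**(T2)** The group $B_n$ acts transitively on the systems with $j$ members. The stabilizer of such a system is the group $B_{n-j}$ of braids supported in its complement, and this group embeds in $B_n$.

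For (T1), regard the punctured plane as a hyperbolic ideal monogon with $n$ cusps, whose ideal vertex is the downward direction, and take geodesic representatives. For (T2), cut along the system; what remains is a plane with $n-j$ punctures. The injectivity is seen by forgetting the $j$ tethered strands.

Now let $(p,[\phi])\in\widehat E_d$. Draw the vertical rays downwards from the closed ends of the intervals of $p$. They are disjoint, and they miss the other points of $\rho(p)$. Applying $\phi^{-1}$, we obtain a system $\sigma$ whose order is that of the intervals. Let $S(\sigma,w)$ be the set of points with system $\sigma$ and word $w$. We think of the letters of $w$ as written on the members of $\sigma$.

**Lemma 5.2.** *The strata of $\widehat E_d$ are the sets $S(\sigma,w)$, where $w$ is admissible and $\sigma$ has as many members as $w$ has letters. Moreover, $\widehat E_d$ is cubical.*

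*Proof.* Let $w$ have length $j$. By (3.1), $\Sigma_w$ is a $K(B_{n-j},1)$. Its loops are represented by motions of the roots in $\mathbb H$ which keep the real roots fixed. By (T2), the map $\rho_*$ therefore identifies $\pi_1\Sigma_w$ with the stabilizer of the system of vertical rays.

It follows that each component of the inverse image of $\Sigma_w$ is a universal covering of $\Sigma_w$, and so is contractible. The components correspond to the cosets in $B_n/B_{n-j}$. By (T2), so do the systems with $j$ members. The system is locally constant over $\Sigma_w$ and depends equivariantly on the point. Hence the components are exactly the sets $S(\sigma,w)$.

By Lemma 3.3, the walls through $S(\sigma,w)$ correspond to the tethers $v\in\sigma$ with letter $\mathsf b$ or $\mathsf c$. On the negative side of such a wall, the letter of $v$ becomes $\mathsf o$. On the positive side, the closed end belonging to $v$ rises into $\mathbb H$, so $v$ is removed from $\sigma$. The remaining vertical rays change only by an isotopy.

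Thus each sign can be read off from the pair (system, word) of the neighbouring stratum. Different sign patterns therefore give different strata. ∎

**Lemma 5.3.** *The link of every vertex of $K(\widehat E_d)$ is a flag simplicial complex.*

*Proof.* A vertex is a system $\sigma$ all of whose letters are $\mathsf o$. By the proof of Lemma 5.2, a cube containing it is specified by a set $D$ of tethers and a function $\ell\colon D\to\{\mathsf b,\mathsf c\}$ such that

1. $\sigma\cup D$ is a system, and
2. the word on $\sigma\cup D$ given by $\ell$ on $D$, and by $\mathsf o$ elsewhere, is admissible.

The set $D$ may meet $\sigma$. The faces of this cube which contain the vertex are obtained by restricting $\ell$ to subsets of $D$. In particular, the edges of the cube at $\sigma$ are the distinct pairs $(v,\ell(v))$, and they determine the cube. So the link is a simplicial complex.

Consider a finite set of edges at $\sigma$, any two of which span a square. Their tethers are distinct, so they define a function $\ell$ on a set $D$. Any two members of $\sigma\cup D$ form a system. Hence (1) holds by (T1).

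Suppose that (2) fails. One possibility is that $\ell(v)=\mathsf c$ and $\ell(v')=\mathsf b$, where $v'$ immediately follows $v$ in $\sigma\cup D$. Then $v'$ also immediately follows $v$ in $\sigma\cup\{v,v'\}$. So the two edges do not span a square, contrary to assumption.

The only other possibility is that $d$ is even and $\ell(v)=\mathsf c$, where $v$ is last in $\sigma\cup D$. Then $v$ is last in $\sigma\cup\{v\}$, so $(v,\mathsf c)$ is not an edge at $\sigma$. This is again a contradiction.

Thus (2) holds, and the given edges span a cube. ∎

Lemmas 5.2 and 5.3 together prove Proposition 4.2.

**Example 5.4.** For $d=3$ there is one tether. The complex is a circle, formed by a $\mathsf b$-edge and a $\mathsf c$-edge. It is the loop around the cusp of the discriminant.

For $d=4$ the tethers are $v_i$ $(i\in\mathbb Z)$, and the systems with two members are $v_i<v_{i+1}$. The squares with word $\mathsf{bb}$ form a contractible complex. The word $\mathsf{co}$ adds one further edge for each $i$. Thus $\pi_1E_4\cong F_\infty\rtimes\mathbb Z$ is free of rank two. This agrees with the fact that, modulo translations of the variable, $E_4$ is $\mathbb R^3$ minus three rays from the origin.

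## 6 Proof of Theorem 1.3

Here we use a cohomological property of half-open intervals. A space with a half-open interval as a direct factor has zero cohomology with compact supports. So removing such a piece, whether open or closed, does not change $H^*_c$. The cancellations below are those of Kozlov's computation [11] for the independence complex of a path.

Let $F_k\subset E_d$ be the open set of polynomials with at least $k$ roots in $\mathbb H$. Write
$$r=d-2k=3m+e,\qquad e\in\{0,1,2\}.$$
Then $F_k\setminus F_{k+1}=Q\times C_k(\mathbb H)$, where $Q$ is the space of sequences $x_1\le\dots\le x_r$ with no three terms equal. Poincaré–Lefschetz duality gives
$$H_i(F_k,F_{k+1})\cong H_c^{d-i}(Q\times C_k(\mathbb H)).\tag{6.1}$$

**Lemma 6.1.** *The group $H_i(F_k,F_{k+1})$ is zero if $e=2$, and is isomorphic to $H_{i-m}(B_k)$ if $e\le1$.*

*Proof.* Use $x_1$ and the gaps $g_l=x_{l+1}-x_l\ge0$ as coordinates on $Q$. The only condition is that no two consecutive gaps vanish.

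Remove in turn the closed subsets $\{g_3=0\}$, $\{g_3>0,\ g_6=0\}$, and so on. On the $l$-th of these, the gaps adjacent to $g_{3l-2}$ are positive. So $g_{3l-2}$ ranges freely over $[0,\infty)$. We may therefore replace $Q$ by the open subset $Q'$ on which all $g_{3l}$ are positive.

If $e=2$, the last gap ranges freely over $[0,\infty)$ on $Q'$, and the group vanishes.

If $e\le1$, remove in turn from $Q'$ the open subsets $\{g_1>0\}$, $\{g_1=0,\ g_4>0\}$, and so on, for $m$ steps. On the $l$-th of these, $g_{3l-1}$ ranges freely over $[0,\infty)$. What remains is the open cell
$$Y=\{x_1=x_2<x_3<x_4=x_5<x_6<\cdots\}$$
of dimension $r-m$. Now $Y\times C_k(\mathbb H)$ is an oriented manifold of dimension $d-m$. By Poincaré duality, (6.1) becomes $H_{i-m}(C_k(\mathbb H))=H_{i-m}(B_k)$. ∎

**Lemma 6.2.** *The map $H_*(F_k)\to H_*(F_k,F_{k+1})$ is split surjective.*

*Proof.* We may assume $e\le1$. Choose disjoint open discs $D_1,\dots,D_{m+1}$ centred on the real line, in order from left to right. Choose a further disc $D_+\subset\mathbb H$ disjoint from them. Let $O\subset F_k$ be the open set of polynomials with three roots in each of $D_1,\dots,D_m$, with $e$ roots in $D_{m+1}$, and with $k$ roots in $D_+$.

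We have $O\setminus F_{k+1}=Q''\times C_k(D_+)$, with $Q''$ open in $Q'$. The second reduction in Lemma 6.1 applies to $Q''$ as well, because $x_{3l}$ ranges over the half-open interval from $x_{3l-1}$ to the right-hand end of $D_l\cap\mathbb R$. It leaves $Y\cap Q''$, a non-empty convex open subset of $Y$.

The open inclusion
$$(Y\cap Q'')\times C_k(D_+)\subset Y\times C_k(\mathbb H)$$
is a homotopy equivalence of oriented manifolds, so it induces an isomorphism on $H_c^*$. Extension by zero commutes with restriction to closed subsets. By the naturality of (6.1), we conclude that
$$H_*(O,\,O\cap F_{k+1})\to H_*(F_k,F_{k+1})$$
is an isomorphism.

The pair on the left is the product of $C_k(D_+)$, a cell, and $m$ copies of a pair $(A,A')$. Here $A$ consists of the cubics in $E_3$ with all roots in a given disc, and $A'$ of those with a non-real root. Scaling the roots shows that $A\simeq E_3\simeq S^1$ and that $A'$ is contractible. By the Künneth formula, $H_*(O)\to H_*(O,O\cap F_{k+1})$ is split surjective. The lemma follows. ∎

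*Proof of Theorem 1.3.* By Lemma 6.2 we have $H_i(E_d)\cong\bigoplus_kH_i(F_k,F_{k+1})$. For each $m\le d/3$ there is exactly one $k$ with $d-2k\in\{3m,3m+1\}$, namely $k=\lfloor(d-3m)/2\rfloor$. So Lemma 6.1 gives the formula.

Suppose that $i\le d/4$ and $m\le i$. Then this value of $k$ is at least $2(i-m)$. Arnold's stability theorem [1] states that $H_q(B_k)\cong H_q(B_\infty)$ for $k\ge2q$. Segal's theorem [15] gives $H_*(B_\infty)\cong H_*(\Omega^2S^3)$. Since $H_m(\Omega S^2)\cong\mathbb Z$ for every $m\ge0$, the last assertion follows from the Künneth formula and Theorem 1.1. ∎
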